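# The NFA Acceptance Hypothesis: Short Proofs of Its Equivalences and Lower Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann, Grønlund, Künnemann and Larsen conjectured that the standard simulation of a nondeterministic finite automaton (NFA) admits no polynomial speedup. They proved this hypothesis equivalent to the hardness of eight Colored Walk problems, and used the equivalence to derive three consequences:

- Context-Free Language Reachability needs essentially cubic time.
- Word Break needs time $(NM^{1/3}+M)^{1-o(1)}$ on a string of length $N$ and a dictionary of total length $M$.
- The OMv hypothesis holds.

We give shorter, self-contained proofs of all these results. Each consequence follows by one reduction from the automaton itself, without the equivalence. The equivalence follows from a single graph construction, verified by a parity argument. As by-products, the Word Break bound holds over a binary alphabet, and the undirected walk problems remain hard when the order of the walk length is prescribed.

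## 1 Introduction

To test whether an NFA with $m$ transitions accepts a string of length $\ell$, one scans the string and keeps track of the reachable states. This takes time $O(m\ell)$. Bringmann, Grønlund, Künnemann and Larsen [2] proposed that one can do little better.

**Hypothesis 1.1 (NFA Acceptance hypothesis, informal).** Whatever the density of the automaton, the $O(m\ell)$ bound cannot be improved by a polynomial factor, even over small alphabets.

They showed that this one statement accounts for barriers in graph search, program analysis, string algorithms and dynamic problems. We reprove their main result, which has four parts.

**Main Theorem ([2]).** *The NFA Acceptance hypothesis*

1. *is equivalent to the corresponding hypothesis for each of eight Colored Walk problems (Theorem 2.2);*
2. *rules out truly subcubic algorithms for CFL Reachability (Theorem 3.1);*
3. *rules out time $O(NM^{1/3-\varepsilon}+M)$ for Word Break (Theorem 4.1);*
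4. *implies the OMv hypothesis (Theorem 5.1).*

Our proofs use no result of [2] or of any other paper.

### 1.1 One Construction for All Colored Walk Problems

A Colored Walk problem asks for an $s$-$t$-walk that shows a given sequence of colors. The variants differ in whether the graph is directed, whether nodes or edges are colored, and how many colors there are. In [2] they are connected by six reductions. The two that remove edge directions use separately designed color patterns, and each is checked by following all possible moves of a walk for five steps.

We go from an automaton to an undirected graph with two node colors in one step. The transitions that enter state $q$ on letter $a$ share a path that spells a binary code of $a$ and ends in $q$. *This path has odd length.* A walk given exactly enough steps to cross it therefore cannot finish at the end where it started, and to reach the other end it must go straight.

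This construction removes directions, loops and parallel transitions, and it makes the alphabet binary. Edge colors then need no second gadget: each edge gets the XOR of the colors of its endpoints.

### 1.2 Lower Bounds Directly from Automata

In [2], all three lower bounds start from Directed Edge-2-Colored Walk. Reaching that problem from an automaton takes three of the six reductions, a lemma transferring running times, and padding.

This detour can be dropped. The alphabet has only $n^{o(1)}$ letters, where $n$ is the number of states, so we can afford to write letters in unary. Letter $a$ becomes a run of $a$ parentheses for CFL Reachability, a run of $a$ ones for Word Break, and the $a$-th block of coordinates for OMv.

### 1.3 Earlier Work

**The original proofs.** Sections 3–5 adapt the reductions of [2]. The closing path for CFL Reachability, the unary names of states for Word Break, and the iterated matrix-vector product are their ideas. Splitting a state by its incoming letter is classical, and both this and spelling a color along a path appear in [2]. We know of no other proofs of the Main Theorem; recent papers [1, 4] refer to [2] for its implications.

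**Controlling walks with few colors.** Equi, Grossi and Mäkinen [5] prove a SETH-based lower bound for string matching in undirected graphs. They mark certain edges by a pair of consecutive labels and use distances to keep a walk from turning back. Our proof uses both devices, together with parity.

Pujol [7] simulates automata by walks in edge-colored graphs, spelling letters in two colors along a separate path for each transition. For dense automata, the paths must be shared to keep the number of nodes near $n$. The XOR step is ordinary differential encoding.

## 2 Equivalent Formulations: The Colored Walk Problems

Write $[k]=\{1,\dots,k\}$. An NFA $\mathcal A$ has states $Q$, alphabet $\Sigma$, transitions $\delta\subseteq Q\times\Sigma\times Q$, an initial state $s$ and accepting states $F$. There are no $\varepsilon$-transitions. *NFA Acceptance* asks whether $\mathcal A$ has a run from $s$ to a state of $F$ on a given string $x$. Its parameters are $n=|Q|$, $m=|\delta|$ and $\ell=|x|$.

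Fix any function $\sigma$ with $2\le\sigma(n)\le n^{o(1)}$. All results hold for every such choice. The *setting* $(\alpha,\beta)$ consists of the instances with $m=\Theta(n^\alpha)$ and $\ell=\Theta(n^\beta)$. As usual, an algorithm for a setting must handle any fixed constants hidden in this notation. Algorithms may be randomized, and we assume throughout that $n$ is sufficiently large.

**Hypothesis 2.1 (NFA Acceptance hypothesis, formal [2]).** For all $\alpha\in[1,2]$ and $\beta,\varepsilon>0$, NFA Acceptance with at most $\sigma(n)$ letters has no $O(n^{\alpha+\beta-\varepsilon})$-time algorithm in the setting $(\alpha,\beta)$.

### 2.1 Colored Walks

> **Directed/Undirected Node/Edge-$C$-Colored Walk**
>
> *Input:* A simple directed/undirected graph with $n$ nodes and $m$ edges, a coloring of its nodes/edges with at most $C$ colors, nodes $s,t$, and colors $c_1,\dots,c_\ell$.
>
> *Question:* Is there a walk $s=v_0,v_1,\dots,v_\ell=t$ in which the node $v_i$ (respectively, the edge from $v_{i-1}$ to $v_i$) has color $c_i$ for every $i\in[\ell]$?

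We call $c_1\cdots c_\ell$ the *color sequence* of such a walk. In the node versions it omits the color of $v_0$.

**Theorem 2.2.** *Let $\alpha\in[1,2]$ and $\beta>0$, and consider these nine problems:*

- *NFA Acceptance with at most $\sigma(n)$ letters;*
- *Directed and Undirected Node-$C$-Colored Walk, for $C=2$ and for $C=n$;*
- *Directed and Undirected Edge-$C$-Colored Walk, for $C=2$ and for $C=\sigma(n)$.*

*Suppose that one of them can be solved in time $O(n^{\alpha+\beta-\varepsilon})$ in the setting $(\alpha,\beta)$, for some $\varepsilon>0$. Then each of them can be solved in time $O(n^{\alpha+\beta-\varepsilon'})$, for some $\varepsilon'>0$, on all instances with $m=O(n^\alpha)$ and $\ell=O(n^\beta)$.*

Thus the nine lower bounds are equivalent, whether the parameters are restricted by $\Theta$ or by $O$. This includes the Colored Walk Framework lemma of [2], where the undirected problems are restricted only by $\ell=O(n^\beta)$. We prove Theorem 2.2 in Section 6. Sections 3–5 do not depend on it.

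### 2.2 A Single Accepting State

We use the standard end marker.

**Observation 2.3.** *Add to $\mathcal A$ a new state $t$, a new letter $\#$, and the transitions $(q,\#,t)$ for $q\in F\cup\{t\}$. For every $r\ge1$, the new automaton has a run from $s$ to $t$ on $x\#^r$ if and only if $\mathcal A$ accepts $x$.*

Indeed, the run on $x$ uses only old transitions, and the first $\#$ can be read exactly when that run ends in $F$.

Taking $r=1$ preserves the setting. In Sections 3–5 we may therefore assume that $Q=[n]$, $F=\{t\}$ and $\Sigma=[\sigma]$ with $\sigma=n^{o(1)}$.

## 3 Hardness of CFL Reachability

For a fixed context-free grammar, *CFL Reachability* asks whether a directed graph with edges labeled by terminals has a walk between two given nodes that spells a word of the grammar. On $N$ nodes it can be solved in time $O(N^3)$ [8]. We use the grammar Dyck-2, which generates the nonempty balanced strings over the two bracket pairs $\texttt{()}$ and $\texttt{[]}$.

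**Theorem 3.1.** *Under the NFA Acceptance hypothesis, CFL Reachability for Dyck-2 has no $O(N^{3-\varepsilon})$-time algorithm for any $\varepsilon>0$.*

*Proof.* Take an instance $(\mathcal A,x)$ in the setting $(2,1)$. Encode letter $a$ by the string $h(a)$ consisting of one $\texttt{[}$ followed by $a$ copies of $\texttt{(}$. Extended by concatenation, $h$ is injective on $\Sigma^*$.

Build a graph on $Q\times\{0,\dots,\sigma\}$ with the following edges:

- $(p,0)\to(q,a)$, labeled $\texttt{[}$, for each $(p,a,q)\in\delta$;
- $(q,i)\to(q,i-1)$, labeled $\texttt{(}$, for each $q\in Q$ and $i\in[\sigma]$.

Attach to $(t,0)$ a directed path through new nodes, ending in a node $t'$. It spells the string $z$ obtained by reversing $h(x)$ and replacing each bracket by its closing partner.

**Correctness.** A walk that takes the edge $(p,0)\to(q,a)$ must continue down to $(q,0)$, and so spells $h(a)$. Hence the walks from $(s,0)$ to $t'$ spell exactly the strings $h(y)z$ with $y$ accepted by $\mathcal A$. Since $h(y)$ has only opening brackets, $h(y)z$ is balanced if and only if $h(y)=h(x)$, that is, $y=x$.

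**Running time.** The graph has $N\le(n+\ell)(\sigma+1)=n^{1+o(1)}$ nodes and is built in time $n^{2+o(1)}$. An $O(N^{3-\varepsilon})$-time algorithm would thus decide acceptance in time $n^{3-\varepsilon+o(1)}+n^{2+o(1)}$, contrary to the hypothesis. ∎

## 4 Hardness of Word Break

*Word Break* asks whether a string $S$ of length $N$ is a concatenation of words from a dictionary $D$ of total length $M$. It can be solved in time $O(N(M\log M)^{1/3}+M)$ [3], which is near-linear once $M\ge N^{3/2}$. The next theorem covers the remaining range. It uses two letters, whereas the construction in [2] uses three.

**Theorem 4.1.** *Let $\gamma\in(0,3/2)$ and $\varepsilon>0$. Under the NFA Acceptance hypothesis, Word Break has no $O(NM^{1/3-\varepsilon}+M)$-time algorithm, even on binary instances with $M=\Theta(N^\gamma)$.*

*Proof.* Put $\beta=3/\gamma-1>1$, and take an instance $(\mathcal A,x)$ in the setting $(2,\beta)$. With exponents denoting repetition, define

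$$
\begin{aligned}
S&=0^{s}\,1^{x_1}\,0^{2n}\,1^{x_2}\,0^{2n}\cdots0^{2n}\,1^{x_\ell}\,0^{2n-t},\\
D&=\{\,0^{p}\,1^{a}\,0^{2n-q}:(p,a,q)\in\delta\,\}.
\end{aligned}
$$

**Correctness.** Each dictionary word begins and ends with $0$ and has exactly one block of ones. So any split of $S$ has $\ell$ pieces, and the $i$-th piece is $0^{p_i}1^{x_i}0^{2n-q_i}$ for a transition $(p_i,x_i,q_i)$. Such pieces concatenate to $S$ if and only if

$$p_1=s,\qquad (2n-q_i)+p_{i+1}=2n\quad(1\le i<\ell),\qquad q_\ell=t.$$

These equations say exactly that the transitions form a run from $s$ to $t$ on $x$.

**Running time.** As $\sigma\le n$, we have $N=\Theta(n\ell)=\Theta(n^{1+\beta})$. The $m$ dictionary words are distinct and have lengths between $n$ and $4n$, so $M=\Theta(n^3)=\Theta(N^\gamma)$. Building the instance and running the assumed algorithm takes time

$$O(N+M+NM^{1/3-\varepsilon})=O(n^{1+\beta}+n^3+n^{2+\beta-3\varepsilon}).$$

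All three exponents are below $2+\beta$, contrary to the hypothesis. ∎

## 5 Hardness of OMv

In *Online Boolean Matrix-Vector Multiplication* (OMv), one receives a $d\times d$ Boolean matrix $B$ and then $d$ Boolean vectors, one at a time. The Boolean product of $B$ with each vector is due before the next vector arrives. The *OMv hypothesis* [6] states that for no $\varepsilon>0$ can this be done in total time $O(d^{3-\varepsilon})$ with error probability at most $1/3$.

**Theorem 5.1.** *If the NFA Acceptance hypothesis holds, then so does the OMv hypothesis.*

*Proof.* Take an instance $(\mathcal A,x)$ in the setting $(2,1)$, and let $d=\max\{n\sigma,\ell\}=n^{1+o(1)}$. Set

$$B[q,\,(a-1)n+p]=1\quad\text{for each }(p,a,q)\in\delta,$$

and let all other entries of the $d\times d$ matrix $B$ be zero.

Let $R_i$ be the set of states reachable from $s$ on $x_1\cdots x_i$, so $R_0=\{s\}$. In round $i\le\ell$, submit the indicator vector of $\{(x_i-1)n+p:p\in R_{i-1}\}$. Its product with $B$ is the indicator vector of $R_i$. Submit zero vectors in any remaining rounds, and accept if and only if $t\in R_\ell$.

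With an $O(d^{3-\varepsilon})$-time OMv algorithm, this takes time $n^{3-\varepsilon+o(1)}+n^{2+o(1)}$, contrary to the hypothesis.

The adaptive queries cause no difficulty for a randomized algorithm. The queries defined by the true sets $R_i$ form a fixed sequence, which the algorithm answers correctly for at least $2/3$ of its random choices. For those choices, induction on $i$ shows that the reduction submits exactly this sequence. (If the error bound holds only per answer, first take the majority of $O(\log d)$ independent copies in each round.) ∎

## 6 Equivalences of Colored Walk

We first give the construction and then derive Theorem 2.2 from it.

Let $\mathcal A$ be an NFA whose letters are named by distinct $k$-bit strings. For the letter $a$ named $b_1\cdots b_k$, define

$$w(a)=10\;\,b_10\;\,b_20\cdots b_k0\;\,01,$$

and extend $w$ to strings by concatenation. We need only the following property.

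> $(*)$ The words $w(a)$ are distinct and have the same even length $L=2k+4$. Each begins and ends with $1$, and none contains $11$.

Let $I$ be the set of pairs $(a,q)$ such that some transition enters $q$ on letter $a$. We build an undirected graph $G$ with node colors $0$ and $1$.

- Every state is a node of color $1$.
- For each $(a,q)\in I$, add a path consisting of $L-1$ new nodes followed by $q$, colored so that it spells $w(a)$. Its first node is the *entry* $e(a,q)$.
- For each transition $(p,a,q)$, add the edge $\{p,e(a,q)\}$, called a *link*.

```
 node:    p ======= e(a,q) --- o --- ... --- o --- q
 color:   1   link    1        0             0     1
                      |________ spells w(a) _______|
```

By $(*)$, the links are exactly the edges whose endpoints both have color $1$. Deleting them leaves disjoint trees $T_q$, one rooted at each state $q$. Every entry has the odd depth $L-1$ in its tree. The graph is simple, with $n+|I|(L-1)$ nodes and $m+|I|(L-1)$ edges.

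**Lemma 6.1.** *For all states $s,t$ and strings $y$, the automaton $\mathcal A$ has a run from $s$ to $t$ on $y$ if and only if $G$ has a walk from $s$ to $t$ with color sequence $w(y)$.*

*Proof.* A transition $(p,a,q)$ gives a walk with color sequence $w(a)$: take the link from $p$ to $e(a,q)$ and follow the path to $q$. Concatenating these walks turns a run into the required walk.

Conversely, cut a walk from $s$ to $t$ with color sequence $w(y)$ into $|y|$ phases of $L$ steps. By $(*)$, and because $s$ has color $1$, each phase consists of one link followed by $L-1$ tree edges. Each phase ends at a state or an entry, because it either ends at $t$ or is followed by a link.

Suppose phase $i$ starts at a state $p$, as the first phase does. Its link leads to an entry $e(a,q)$ with $(p,a,q)\in\delta$, and its other steps stay in $T_q$. These $L-1$ steps start at depth $L-1$ and each changes the depth by one, so they end at even depth. Entries have odd depth, so the phase ends at the root $q$.

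To reach the root from depth $L-1$ in $L-1$ steps, every step must go toward the root. The phase therefore spells $w(a)$, whence $a=y_i$. By induction, the phases trace a run from $s$ to $t$ on $y$. ∎

*Proof of Theorem 2.2.* Let $Y$ be the problem with the fast algorithm. We may assume $\varepsilon<\min\{\alpha,\beta\}$. Take an instance of any of the nine problems with $m=O(n^\alpha)$ and $\ell=O(n^\beta)$.

**Reading the input as an automaton.** If the input is a graph, regard each undirected edge as two directed edges. Regard each directed edge $(u,v)$ as a transition, labeled by its own color in the edge versions and by the color of $v$ in the node versions. The source is the initial state, the target is the accepting state, and the color sequence is the string $x$.

In all nine cases we now have an NFA with at most $n$ letters in which each state is entered on at most $\sigma(n)$ distinct letters. (In the node versions there is at most one such letter.) Apply Observation 2.3, after which $|I|\le n\sigma(n)+1$.

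Build $G$ with $L=O(\log n)$. It has at most $n^{1+o(1)}$ nodes and $n^{\alpha+o(1)}$ edges. By Lemma 6.1, for every $r\ge1$, the input is a yes-instance if and only if $G$ has an $s$-$t$-walk with color sequence $w(x\#^r)$.

**Padding.** Put $\eta=\varepsilon/(\alpha+\beta)$ and $N=\lceil n^{1+\eta}\rceil$. For large $n$, the graph $G$ has at most $N$ nodes and $N^\alpha$ edges, and $L(\ell+1)\le N^\beta$.

Choose $r=\lceil N^\beta/L\rceil$, and add a disjoint, arbitrarily two-colored graph with $N$ nodes and $\lfloor N^\alpha/4\rfloor$ edges. The result is an equivalent instance of Undirected Node-2-Colored Walk with $\Theta(N)$ nodes, $\Theta(N^\alpha)$ edges and walk length $\Theta(N^\beta)$.

**Reading the output as an instance of $Y$.** Let $c$ be its node coloring and $c_1,c_2,\dots$ its color sequence, and put $c_0=c(s)$.

- If $Y$ has edge colors or is NFA Acceptance, color each edge $\{u,v\}$ by $c(u)\oplus c(v)$, and replace each $c_i$ by $c_{i-1}\oplus c_i$. By induction along the walk, a walk from $s$ has the old node color sequence exactly when it has the new edge color sequence.
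- If $Y$ is directed or is NFA Acceptance, replace each edge by its two orientations. A directed graph with two edge colors is an NFA over two letters.

Two colors are allowed in every variant, so we have an equivalent instance of $Y$ in the setting $(\alpha,\beta)$.

**Running time.** The construction takes time $O(N^\alpha+N^\beta)$ up to logarithmic factors. Since $\varepsilon<\min\{\alpha,\beta\}$, the total time is

$$O(N^{\alpha+\beta-\varepsilon})=O\big(n^{(1+\eta)(1-\eta)(\alpha+\beta)}\big)=O\big(n^{\alpha+\beta-\varepsilon'}\big),\qquad \varepsilon'=\frac{\varepsilon^2}{\alpha+\beta}.\qquad∎$$

## 7 Conclusion

The three lower bounds of [2] follow directly from NFA Acceptance by writing letters in unary. The nine-way equivalence follows from one family of paths of odd length.

The construction also shows what the equivalence requires of the automaton: polynomially many letters, and only $n^{1+o(1)}$ pairs of a state and a letter entering it. This condition covers $n$ node colors as well as $n^{o(1)}$ edge colors. It can fail for $n^\gamma$ edge colors with constant $\gamma>0$, and our proof does not settle the question from [2] of whether that variant is also equivalent.
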